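\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\cs}{\mathcal S}
\newcommand{\bbn}{\mathbb N}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\OpCat}{\mathbf{OpCat}}
\newcommand{\SkewMon}{\mathbf{SkewMonCat}}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cod}{cod}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Lack's characterization of operadic categories]
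{A short proof of Lack's characterization of operadic categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lack showed that an operadic category can be recovered from its skew monoidal
category of collections, regarded as lying over that of the finite sets, and he
determined which skew monoidal categories occur. I give a shorter,
self-contained proof. It rests on one lemma, which reads off an operadic
structure from an opmonoidal functor into an arbitrary category of collections.
The functoriality of the construction, its full faithfulness, and the
description of its image are three applications of this lemma.
\end{abstract}

\maketitle

\section{Introduction}

Soon after May \cite{May} defined operads, Kelly \cite{Kelly-operads} explained
that they are monoids for the substitution product of collections. Many variants
of operad have been found since then, and the operadic categories of Batanin and
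Markl \cite{BM} are one way to treat them together. The morphisms of an operadic
category have formal fibres, which behave like the fibres of a function between
finite sets. Each operadic category has its own kind of operad, and the category
$\cs$ of finite sets gives the symmetric ones.

Lack \cite{Lack} carried Kelly's description over to this setting. To each
operadic category $\cc$, in a sense slightly wider than that of \cite{BM}, he
attached a category $\Coll_\cc$ of collections whose monoids are the
$\cc$-operads. It is {\em skew} monoidal \cite{Szlachanyi}: the associativity
and unit maps may fail to be invertible. His main theorem
\cite[Theorem~7.1]{Lack} says that this construction embeds the operadic
categories fully faithfully in the skew monoidal categories over $\Coll_\cs$,
and describes the image.

The case where every morphism has a single fibre amounts to the description by
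Andrianopoulos \cite{Andrianopoulos} of skew monoidales in spans, which extends
a result of Lack and Street \cite{LackStreet}. Operadic categories have since
been recast in terms of d\'ecalage \cite{GKW} and of simplicial groupoids
\cite{BKW}. These are different characterizations, and I know of no earlier
proof of Lack's theorem other than his own.

That proof analyses opmonoidal functors twice. In \cite[Section~5]{Lack} the
functor goes between two categories of collections, so both operadic structures
are given. In \cite[Section~7]{Lack} it goes into $\Coll_\cs$, the operadic
structure on its domain has to be found, and the associativity and unit maps are
examined afresh, one at a time. I shall replace both analyses by
Lemma~\ref{lem:main}, in which the domain is unknown {\em and} the codomain is
arbitrary. The lemma is an equivalence, proved by writing down the three
opmonoidal axioms once. One implication is functoriality. The other gives
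fullness when the domain is already a category of collections, and gives the
image when the codomain is $\Coll_\cs$. The proof is short because an element of
a tensor product splits into a {\em shape} and some {\em labels}: naturality
controls the shape, and the opmonoidal structure controls the labels. The same
splitting turns the skew monoidal axioms into a calculation with arrows alone.

Several ingredients are borrowed. The construction of $\Coll_\cc$, the match
between its axioms and those of an operadic category, and the recovery of the
arrows from the tensor square of the terminal object are all Lack's. The
argument that the unit is subterminal is in \cite{Andrianopoulos} and
\cite{Lack}. Separating shape from labels by mapping to a terminal object is
familiar from Kelly's clubs \cite{Kelly-clubs} and Jay's shapely types
\cite{Jay}. What I add is Lemma~\ref{lem:main} and the shorter route through it.
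No result from any of these papers is assumed.

Section~\ref{sect:operadic} recalls operadic categories, and
Section~\ref{sect:coll} constructs $\Coll_\cc$. The lemma is proved in
Section~\ref{sect:functoriality}, and the theorem is deduced from it in
Section~\ref{sect:characterization}.

\section{Operadic categories}\label{sect:operadic}

\begin{notation}\label{not:S}
Let $\cs$ be the category of the sets $n=\{1,\dots,n\}$, for $n\in\bbn$, and all
functions between them. We identify each fibre $g^{-1}j$ of a function
$g\colon m\to n$ with an object of $\cs$ by the order-preserving bijection. A
family $z=(z_i)_{i\in m}$ then restricts {\em along $g$} to families $z|_j$
indexed by $g^{-1}j$, and a function $h\colon l\to m$ restricts to functions
$h^g_j\colon(gh)^{-1}j\to g^{-1}j$. The identifications are compatible in two
ways: restricting along $m\to1$ changes nothing, and restricting along $gh$ and
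then along the $h^g_j$ is the same as restricting along $h$.
\end{notation}

We divide the definition of operadic category into a graph, operations on the
graph, and laws.

\begin{definition}
An {\em operadic graph} $\cc$ is a small directed graph, with set of objects
$C$, in which each object $c$ has a {\em cardinality} $|c|\in\cs$, and each
arrow $\phi\colon c\to d$ has a cardinality $|\phi|\colon|c|\to|d|$ and
{\em fibres} $\phi^{-1}j\in C$ for $j\in|d|$, with $|\phi^{-1}j|=|\phi|^{-1}j$.
A {\em map} of operadic graphs is a graph morphism $F$ with $|Fc|=|c|$,
$|F\phi|=|\phi|$, and $F(\phi^{-1}j)=(F\phi)^{-1}j$.

{\em Operations} on $\cc$ consist of a subset $U\subseteq C$ and arrows
\[
1_c\colon c\to c,\qquad \psi\phi\colon c\to e,\qquad
\phi^\psi_j\colon(\psi\phi)^{-1}j\to\psi^{-1}j\quad(j\in|e|),
\]
for all objects $c$ and all pairs $\phi\colon c\to d$, $\psi\colon d\to e$, such
that:
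\begin{enumerate}
\item[(O1)] $|u|=1$ for $u\in U$, and $|1_c|=1_{|c|}$,
$|\psi\phi|=|\psi||\phi|$, $|\phi^\psi_j|=|\phi|^{|\psi|}_j$;
\item[(O2)] the fibres of $1_c$ lie in $U$; an arrow $c\to u$ with $u\in U$ has
fibre $c$; and $(\phi^\psi_j)^{-1}i=\phi^{-1}i$ for $i\in|\psi|^{-1}j$.
\end{enumerate}
An {\em operadic category} is an operadic graph with operations satisfying the
following laws, wherever they make sense:
\begin{enumerate}
\item[(L1)] $(\theta\psi)\phi=\theta(\psi\phi)$, \
$\psi^\theta_k\phi^{\theta\psi}_k=(\psi\phi)^\theta_k$, \ and \
$(\phi^{\theta\psi}_k)^{\psi^\theta_k}_j=\phi^\psi_j$ for $j\in|\theta|^{-1}k$;
\item[(L2)] $\phi1_c=\phi$ \ and \ $(1_c)^\phi_j=1_{\phi^{-1}j}$;
\item[(L3)] $1_d\phi=\phi$;
\item[(L4)] $\phi^\psi_1=\phi$ if $\cod\psi\in U$.
\end{enumerate}
An {\em operadic functor} is a map of operadic graphs which preserves the
operations, including membership of $U$. These form the category $\OpCat$.
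\end{definition}

This is \cite[Definition~2.2]{Lack} with its clauses sorted differently. The
first equations of (L1) and (L2), together with (L3), make $\cc$ a category.
The second equations make the fibres into functors
$R_d\colon\cc/d\to\cc^{|d|}$, and (O1) makes cardinality a functor commuting
with these. The last clauses of (O2) and (L1) are Lack's double slice condition.
Finally, he calls $u$ {\em trivial} if $|u|=1$ and $R_u=\dom$, and asks that
fibres of identities be trivial. The elements of $U$ are trivial by (O1), (O2)
and (L4), while a trivial object $u$ is the fibre of $1_u$ and so lies in $U$.
Thus $U$ is the set of trivial objects, and a functor preserving fibres
preserves it automatically.

The operadic categories of \cite{BM}, called {\em genuine} in \cite{Lack}, are
those for which $U$ consists of one terminal object from each connected
component.

\begin{example}
The category $\cs$ is operadic, with $U=\{1\}$ and the structure of
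Notation~\ref{not:S}. Condition (O1) says that cardinality is an operadic
functor $\cc\to\cs$. There can be no other, so $\cs$ is terminal in $\OpCat$.
\end{example}

\begin{remark}
One may choose the skeleton and the identifications of fibres differently, as in
\cite{Lack}, provided that $\cs$ remains operadic. We use only the two
compatibilities in Notation~\ref{not:S}, and these are what (L4) and the last
equation of (L1) say in $\cs$ when $\phi$ has domain $1$.
\end{remark}

\section{The skew monoidal category of collections}\label{sect:coll}

A {\em skew monoidal category} has a tensor product functor $*$, a unit object
$I$, and natural maps
\[
\alpha\colon(X*Y)*Z\to X*(Y*Z),\qquad\lambda\colon I*X\to X,\qquad
\rho\colon X\to X*I,
\]
satisfying
\begin{align*}
(1*\alpha)\,\alpha\,(\alpha*1)&=\alpha\alpha &&\text{on }((W*X)*Y)*Z, \tag{S1}\\
\alpha\rho&=1*\rho &&\text{on }X*Y, \tag{S2}\\
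(1*\lambda)\,\alpha\,(\rho*1)&=1 &&\text{on }X*Y, \tag{S3}\\
\lambda\alpha&=\lambda*1 &&\text{on }(I*X)*Y, \tag{S4}\\
\lambda\rho&=1 &&\text{on }I. \tag{S5}
\end{align*}

Let $\cc$ be an operadic graph. We write $\partial\colon X\to C$ for the
structure map of an object $X$ of $\Set/C$, and $C$ for the terminal object. The
{\em tensor product of $\cc$} is the functor given on $\Set/C$ by
\[
X*Y=\bigl\{(x,\phi,y)\bigm|\phi\colon c\to d,\ x\in X,\ y\in Y^{|d|},\
\partial x=d,\ \partial y_j=\phi^{-1}j\bigr\},
\]
with $\partial(x,\phi,y)=c$. In particular $C*C$ is the set of arrows.

An element of an iterated tensor product of variables $X,Y,\dots$ is made up of
arrows and of entries from the variables. We call these entries its
{\em labels}. Mapping each variable to $C$ erases the labels, and we call what
remains the {\em shape}. An element is determined by its shape and its labels.
By naturality with respect to the maps to $C$, {\em the shape of the image of an
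element under a natural map depends only on the shape of that element}.

Now suppose that $\cc$ has operations. Take $U$ as the unit, and put
\begin{equation}\label{eq:constraints}
\begin{aligned}
\alpha((x,\psi,y),\phi,z)&=\bigl(x,\psi\phi,(y_j,\phi^\psi_j,z|_j)_j\bigr),\\
\lambda(u,\phi,x)&=x,\\
\rho(x)&=\bigl(x,1_c,(1_c^{-1}i)_i\bigr)\qquad(c=\partial x),
\end{aligned}
\end{equation}
where $z$ is restricted along $|\psi|$. These formulas define natural maps over
$C$. Indeed, to say that they define maps over $C$ is exactly to say that the
operations have the stated domains and codomains and satisfy (O2).

Axiom (S5) holds because $U$ is a subobject of $C$. In each of the others we
shall see that the labels agree, so that only shapes need to be compared. Every
shape occurs, since the variables may be taken to be $C$. Entries from $U$ are
determined by the arrows and will be omitted, and $\phi^\psi$ will denote the
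family $(\phi^\psi_j)_j$.

\subsection*{The pentagon}
Both sides of (S1) send $(((w,\theta,x),\psi,y),\phi,z)$ to an element of the
form
\[
\Bigl(w,-,\bigl(x_k,-,(y_j,-,z|_j)_{j\in|\theta|^{-1}k}\bigr)_k\Bigr),
\]
because restricting $z$ along $|\theta\psi|$ and then along the
$|\psi^\theta_k|$ is the same as restricting it along $|\psi|$, by (O1) and
Notation~\ref{not:S}. On shapes the two sides are
\begin{align*}
(\theta,\psi,\phi)&\mapsto(\theta\psi,\psi^\theta,\phi)
\mapsto\bigl((\theta\psi)\phi,\psi^\theta,\phi^{\theta\psi}\bigr)
\mapsto\bigl((\theta\psi)\phi,\psi^\theta\phi^{\theta\psi},
(\phi^{\theta\psi})^{\psi^\theta}\bigr),\\
(\theta,\psi,\phi)&\mapsto(\theta,\psi\phi,\phi^\psi)
\mapsto\bigl(\theta(\psi\phi),(\psi\phi)^\theta,\phi^\psi\bigr).
\end{align*}
So (S1) is equivalent to (L1).

\subsection*{The unit axioms}
Both sides of (S2), (S3) and (S4) leave the labels $x$ and $y_j$ in place. (In
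(S3) the family $y$ is restricted along an identity, and in (S4) along a map to
$1$.) On shapes, with $\phi\colon c\to d$ and $\psi\colon d\to u\in U$, the two
sides are
\begin{align*}
&\text{(S2)}&\phi&\mapsto(\phi,1_c)\mapsto(\phi1_c,(1_c)^\phi),
&\phi&\mapsto\bigl(\phi,(1_{\phi^{-1}j})_j\bigr);\\
&\text{(S3)}&\phi&\mapsto(1_d,\phi)\mapsto(1_d\phi,\phi^{1_d})\mapsto1_d\phi,
&\phi&\mapsto\phi;\\
&\text{(S4)}&(\psi,\phi)&\mapsto(\psi\phi,\phi^\psi)\mapsto\phi^\psi_1,
&(\psi,\phi)&\mapsto\phi.
\end{align*}
So these axioms are equivalent to (L2), (L3) and (L4) respectively. We have
proved:

\begin{theorem}\label{thm:laws}
An operadic graph $\cc$ with operations is an operadic category if and only if
the maps \eqref{eq:constraints} make $(\Set/C,*,U)$ a skew monoidal category.
\end{theorem}

This skew monoidal category is $\Coll_\cc$.

\begin{remark}\label{rmk:genuine}
The map $\lambda$ is invertible just when each object $c$ has exactly one arrow
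into $U$. In that case the codomain of this arrow is constant on connected
components, and is $c$ itself when $c\in U$. So each component contains exactly
one object of $U$, which is terminal there, and $\cc$ is genuine. The converse
is immediate.
\end{remark}

\section{Functoriality}\label{sect:functoriality}

An {\em opmonoidal functor} between skew monoidal categories with units $I$ and
$V$ is a functor $G$ with a natural map $G^2\colon G(X*Y)\to GX*GY$ and a map
$G^0\colon GI\to V$, satisfying
\begin{equation}\label{eq:opmonoidal}
\begin{aligned}
(1*G^2)\,G^2\,G\alpha&=\alpha\,(G^2*1)\,G^2,\\
G\lambda&=\lambda\,(G^0*1)\,G^2,\\
(1*G^0)\,G^2\,G\rho&=\rho.
\end{aligned}
\end{equation}
These are the morphisms of the category $\SkewMon$.

Let $F\colon\cc\to\cd$ be a map of operadic graphs, acting on objects by
$f\colon C\to D$. Composition with $f$ is a functor $f_!\colon\Set/C\to\Set/D$
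which does not change underlying sets or functions. There is a natural map
\[
F^2\colon f_!(X*Y)\to f_!X*f_!Y,\qquad(x,\phi,y)\mapsto(x,F\phi,y),
\]
which keeps the labels and applies $F$ to the shape.

\begin{lemma}\label{lem:main}
Let $F\colon\cc\to\cd$ be a map from an operadic graph to an operadic category.
Let $\ce=(\Set/C,*,I,\alpha,\lambda,\rho)$ be any skew monoidal category whose
tensor product is that of $\cc$. The following are equivalent:
\begin{enumerate}[\upshape(i)]
\item there is an $F^0$ making $(f_!,F^2,F^0)$ an opmonoidal functor
$\ce\to\Coll_\cd$;
\item the map $\partial\colon I\to C$ is injective and, when $I$ is identified
with its image, $\ce=\Coll_\cc$ for operations which make $\cc$ an operadic
category and $F$ an operadic functor.
\end{enumerate}
The map $F^0$ in {\upshape(i)} and the operations in {\upshape(ii)} are unique.
\end{lemma}

\begin{proof}
The unit $V$ of $\Coll_\cd$ is a subset of $D$, so $F^0$ is unique, and it
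exists just when $f\partial(I)\subseteq V$. This inclusion holds under either
(i) or (ii), so we assume it; in particular $|\partial u|=1$ for all $u\in I$.
Write the values of the maps $\alpha$ and $\rho$ of $\ce$ as
\[
\alpha((x,\psi,y),\phi,z)=\bigl(x',\theta,(y'_j,\tau_j,z'_j)_j\bigr),\qquad
\rho(x)=(x'',\iota,v).
\]
Using \eqref{eq:constraints} for $\Coll_\cd$, and omitting entries from $V$, the
three axioms \eqref{eq:opmonoidal} read
\begin{equation}\label{eq:read}
\begin{aligned}
\bigl(x',F\theta,(y'_j,F\tau_j,z'_j)_j\bigr)
&=\bigl(x,F\psi\,F\phi,(y_j,(F\phi)^{F\psi}_j,z|_j)_j\bigr),\\
\lambda(u,\phi,x)&=x,\\
(x'',F\iota)&=(x,1_{f\partial x}).
\end{aligned}
\end{equation}

If (ii) holds, then $\alpha$, $\lambda$ and $\rho$ are given by
\eqref{eq:constraints} and $F$ preserves the operations, so \eqref{eq:read}
holds. The operations are unique, since $U$ is the image of $I$ and the others
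are the shapes of the values of $\alpha$ and $\rho$.

Suppose conversely that \eqref{eq:read} holds. By naturality, $\theta$ and the
$\tau_j$ depend only on $(\psi,\phi)$, while $\iota$ and $v$ depend only on
$c=\partial x$. We may therefore define
\[
\psi\phi=\theta,\qquad\phi^\psi_j=\tau_j,\qquad1_c=\iota,\qquad v(c)=v.
\]
For $u\in I$, axiom (S5) gives $u=\lambda\rho(u)=v(\partial u)_1$. Thus
$\partial\colon I\to C$ is injective, and we identify $I$ with its image $U$.

The labels in \eqref{eq:read} now say that $\alpha$, $\lambda$ and $\rho$ are
given by \eqref{eq:constraints}. As these are maps over $C$, our operations have
the right domains and codomains and satisfy (O2). The shapes in \eqref{eq:read}
say that $F$ preserves the operations. Since $F$ also preserves cardinalities,
(O1) for $\cc$ follows from (O1) for $\cd$. Finally $\ce$ is skew monoidal, so
$\cc$ is an operadic category by Theorem~\ref{thm:laws}.
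\end{proof}

\begin{theorem}
The assignments $\cc\mapsto\Coll_\cc$ and $F\mapsto\Coll_F=(f_!,F^2,F^0)$ define
a functor $\OpCat\to\SkewMon$.
\end{theorem}

\begin{proof}
The implication (ii)$\Rightarrow$(i) shows that $\Coll_F$ is opmonoidal. The
formula for $F^2$ respects identities and composites, and $F^0$ is unique.
\end{proof}

\begin{remark}\label{rmk:cartesian}
The map $F^2$ is {\em cartesian}, meaning that its naturality squares are
pullbacks. For given maps $X\to X'$ and $Y\to Y'$, suppose that
$(x',\phi,y')\in X'*Y'$ and $(x,\chi,y)\in f_!X*f_!Y$ have the same image in
$f_!X'*f_!Y'$. Then $\chi=F\phi$, $x\mapsto x'$ and $y\mapsto y'$, so
$(x,\phi,y)$ lies in $X*Y$ and is their only common lift.
\end{remark}

\section{The characterization of operadic categories}
\label{sect:characterization}

Write $P_\cc\colon\Coll_\cc\to\Coll_\cs$ for the opmonoidal functor induced by
cardinality. As is implicit in \cite{Lack}, the image in the following theorem
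is taken up to isomorphisms which are the identity on underlying categories: the
tensor product and unit may be replaced by isomorphic ones.

\begin{theorem}[Lack]
The functor $\OpCat\to\SkewMon/\Coll_\cs$ given by $\cc\mapsto P_\cc$ is fully
faithful. Its image consists of the opmonoidal functors
$P\colon\ce\to\Coll_\cs$ such that
\begin{enumerate}[\upshape(a)]
\item as a category, $\ce$ is $\Set/C$ for some set $C$;
\item as a functor, $P$ is $p_!$ for some function $p\colon C\to\bbn$;
\item $P^2$ is cartesian.
\end{enumerate}
The genuine operadic categories correspond to those $P$ for which, in addition,
the map $\lambda$ of $\ce$ is invertible.
\end{theorem}

\begin{proof}
Let $G\colon\Coll_\cc\to\Coll_\cd$ be opmonoidal, with $P_\cd G=P_\cc$. Neither
$P_\cc$ nor $P_\cd$ changes underlying sets or functions, so $G$ does not
either. Thus $GC$ is given by a function $f\colon C\to D$ preserving
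cardinality, and applying $G$ to the maps $X\to C$ shows that $G=f_!$.
Similarly, $P_\cc^2$ and $P_\cd^2$ keep labels and replace arrows by their
cardinalities, so
\[
G^2(x,\phi,y)=(x,F\phi,y)
\]
for an arrow $F\phi$ with $|F\phi|=|\phi|$. By naturality $F\phi$ depends only
on $\phi$. The right-hand side is an element of $f_!X*f_!Y$ over $f(\dom\phi)$,
so $F$ is a map of operadic graphs, and it is the only one inducing $G$ and
$G^2$. By Lemma~\ref{lem:main} and its uniqueness clause, $F$ is an operadic
functor and $G=\Coll_F$. This proves full faithfulness.

Each $P_\cc$ satisfies (a) and (b) by construction, and (c) by
Remark~\ref{rmk:cartesian}. Conversely, let $P$ satisfy (a)--(c), and write
$\star$ for the tensor product of $\ce$. Define an operadic graph $\cc$ with set
of objects $C$, cardinalities $|c|=pc$, and set of arrows $C\star C$, by putting
$\dom\phi=\partial\phi$ and
\[
\bigl(\cod\phi,\ |\phi|,\ (\phi^{-1}j)_j\bigr)=P^2(\phi)\in p_!C*p_!C.
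\]
By (c) the square
\[
\xymatrix{
p_!(X\star Y)\ar[r]^-{P^2}\ar[d]&p_!X*p_!Y\ar[d]\\
p_!(C\star C)\ar[r]_-{P^2}&p_!C*p_!C}
\]
is a pullback. So an element of $X\star Y$ amounts to an arrow $\phi$, an
element $x\in X$ over $\cod\phi$, and elements $y_j\in Y$ over the $\phi^{-1}j$.
This identifies $\star$, naturally and over $C$, with the tensor product of
$\cc$, and $P^2$ becomes $(x,\phi,y)\mapsto(x,|\phi|,y)$. Now
Lemma~\ref{lem:main}, applied to the cardinality map $\cc\to\cs$, makes $\cc$ an
operadic category with $\ce=\Coll_\cc$ and $P=P_\cc$.

The last assertion is Remark~\ref{rmk:genuine}.
\end{proof}

\end{document}
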